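\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Ro}{\mathring{R}}
\newcommand{\Wo}{\mathring{W}}
\newcommand{\To}{\mathring{T}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[A short proof of the Dai--Fu theorem]{A short proof of the Dai--Fu theorem on Einstein manifolds and the curvature operator of the second kind}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof that a compact Einstein manifold of dimension $n\geq4$ has constant curvature if its curvature operator of the second kind is $\delta$-nonnegative for some $\delta<\frac{2(n-1)(n+2)}{3n}$. This covers the rigidity theorems of Dai and Fu in all dimensions at once. The proof evaluates the Laplacian of the Weyl tensor $W$ on one eigentensor at a time, at a point where $|W|$ is largest. It needs no identities between cubic curvature invariants and no facts about symmetric spaces.
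\end{abstract}

\maketitle

\section{Introduction}
Let $V$ be a tangent space of an $n$-dimensional Riemannian manifold. The curvature tensor $R$ acts on $\wedge^2(V)$, and it also acts on the space $S_0^2(V)$ of trace-free symmetric $2$-tensors, which has dimension $N=\frac{(n-1)(n+2)}{2}$. The second action \cite{BK} is the curvature operator of the second kind $\Ro$, determined by
$$\langle \Ro S,S'\rangle=\sum_{i,j,k,l}R_{iklj}S_{kl}S'_{ij},\qquad S,S'\in S_0^2(V).$$
Let $\lambda_1\leq\cdots\leq\lambda_N$ be its eigenvalues. For a real number $1\leq\delta<N$, one calls $\Ro$ \emph{$\delta$-nonnegative} if at every point
$$\lambda_1+\cdots+\lambda_{[\delta]}+(\delta-[\delta])\lambda_{[\delta]+1}\geq0 .$$

Interest in such conditions goes back to a conjecture of Nishikawa \cite{N} on the diffeomorphism type of closed manifolds with $\Ro\geq0$, which was settled by Cao, Gursky and Tran \cite{CGT} and Li \cite{L}. Compact Einstein manifolds were shown to be locally symmetric by Kashiwada \cite{K} for $\delta=1$, by Cao, Gursky and Tran for $\delta=4$, and by Li \cite{L2} for $\delta=4\frac12$. The last two results rest on Brendle's theorem \cite{Br} on nonnegative isotropic curvature. Dai and Fu \cite{DF} obtained constant curvature with $\delta$ growing linearly in $n$; see Corollary \ref{cor:DF} below. They derive a Bochner formula by eliminating two cubic invariants of $R$ from three identities, and then minimize a cubic function of the eigenvalues in several ranges of dimensions.

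Stronger results are now known. Fu, Lu and Dai \cite{FLD} replaced the minimization by the weight principle of \cite{PW,NPW} and reached $\delta\sim\frac{3n}{10}$. They start from the formula of \cite{DF} and obtain $\nabla R=0$. They then conclude with the homology sphere theorem of Nienhaus, Petersen and Wink \cite{NPW} and Wolf's classification \cite{Wo} of the symmetric spaces that are real cohomology spheres. Fu and Lu \cite{FL} reached $\delta=\frac{3(n-1)}{4}$, even for harmonic curvature, with a Bochner formula for double forms. Li and Petersen \cite{LP} combined both types of formula and reached $\delta\sim\frac{5n}{4}$. In these two papers also, the Bochner estimate gives a parallel Weyl tensor, and constant curvature requires a further argument. In \cite{LP} that argument uses the spectra of $\Ro$ on symmetric spaces.

The aim of this paper is a direct proof that starts from the Bianchi and Ricci identities and quotes none of these results. Manifolds are connected and have no boundary.

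\begin{theorem}\label{thm:main}
Let $(M,g)$ be a compact Einstein manifold of dimension $n\geq4$. If $\Ro$ is $\delta$-nonnegative for some
$$1\leq\delta<\frac{2(n-1)(n+2)}{3n},$$
then $(M,g)$ has constant sectional curvature.
\end{theorem}

The bound is larger than $\frac{2n}{3}$. So Theorems 1.1 and 1.2 of \cite{DF}, as stated in the preprint of November 2023, are special cases.

\begin{corollary}[Dai--Fu]\label{cor:DF}
A compact Einstein $n$-manifold with $\delta$-nonnegative $\Ro$ has constant sectional curvature in each of the following cases:
$$\begin{array}{c|ccccc}
n&4&5&6,7&8,9,10&\geq11\\ \hline
\delta&2&3&1&2&[(n+2)/4]
\end{array}$$
\end{corollary}

Dai and Fu deduce one more statement by appealing to \cite{L2}, and hence to Brendle's theorem. For $n\geq6$ it too is a special case of Theorem \ref{thm:main}. A few extra lines in Section \ref{sec:low} prove it directly for $n=4,5$.

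\begin{corollary}[{\cite[Corollary 1.5]{DF}}]\label{cor:four}
For $n\geq4$, constant sectional curvature also follows if $M$ is compact and Einstein and $\Ro$ is $\max\{4,[\frac{n+2}{4}]\}$-nonnegative.
\end{corollary}

\begin{remark}
Theorem \ref{thm:main} is contained in the results of \cite{LP} and \cite{L2}; our contribution is the proof. It is shorter for three reasons. First, one identity for a single eigentensor, \eqref{eq:one} below, gives both the Bochner formula and the sum of its weights, so no cubic invariants have to be compared. Second, the weights that appear are bounded in a few lines, by a constant independent of $n$. Third, the curvature term is strictly positive wherever the Weyl tensor is nonzero, so no locally symmetric case remains. Remark \ref{rem:credit} relates our formulas to the known ones.
\end{remark}

\section{Preliminaries}
Components refer to orthonormal bases, and indices are summed only where a summation sign appears. Norms are full tensor norms. Our signs are such that $R_{ijij}$ is a sectional curvature and the Ricci identity for a $1$-form reads $[\nabla_p,\nabla_i]\xi_j=\sum_qR_{pijq}\xi_q$.

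Let $(M,g)$ be Einstein, with $\mathrm{Ric}=(n-1)cg$ for a constant $c$. Its Weyl tensor $W$ is given by
\begin{equation}\label{eq:RW}
R_{ijkl}=W_{ijkl}+c(g_{ik}g_{jl}-g_{il}g_{jk}).
\end{equation}
Since $\nabla W=\nabla R$, the tensor $W$ satisfies the second Bianchi identity and is divergence free.

An algebraic Weyl tensor is an algebraic curvature tensor $T$ whose Ricci contraction vanishes. It acts on $S_0^2(V)$ by $(\To S)_{ij}=\sum_{k,l}T_{iklj}S_{kl}$. Both $W$ and $\Delta W=\sum_p\nabla_p\nabla_pW$ are such tensors, and we write $\Delta\Wo$ for the operator of the latter. By \eqref{eq:RW}, $\Ro=\Wo+c\,\mathrm{id}$. At a given point we fix an orthonormal basis $S^1,\dots,S^N$ of $S_0^2(V)$ with
$$\Ro S^\alpha=\lambda_\alpha S^\alpha,\qquad \Wo S^\alpha=\omega_\alpha S^\alpha,\qquad \lambda_\alpha=c+\omega_\alpha .$$
The following facts are standard.

\begin{lemma}\label{lem:traces}
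Every algebraic Weyl tensor $T$ satisfies $\tr\To=0$ and $\tr(\Wo\To)=\frac34\langle W,T\rangle$. In particular, $\sum\omega_\alpha=0$ and $\sum\omega_\alpha^2=\frac34|W|^2$. Moreover, the matrix squares of the $S^\alpha$ satisfy
$$\sum_\alpha\omega_\alpha(S^\alpha)^2=0,\qquad \sum_\alpha(S^\alpha)^2=\frac Nn\,g .$$
\end{lemma}

\begin{proof}
Extended by zero to $V\otimes V$, the operator $\To$ has $(ij,kl)$ entry $\frac12(T_{iklj}+T_{ilkj})$. All contractions of this tensor vanish. This gives $\tr\To=0$. It also gives $\sum\omega_\alpha(S^\alpha)^2=0$, because for $T=W$ the entry equals $\sum\omega_\alpha S^\alpha_{ij}S^\alpha_{kl}$. Since $T_{ilkj}-T_{iklj}=T_{ijkl}$, the parallelogram law gives $\tr(\To^2)=\frac14(2+2-1)|T|^2$, and we polarize. Finally, $\sum(S^\alpha)^2$ is the same for all orthonormal bases of $S_0^2(V)$. Hence it is $O(n)$-invariant, and its trace is $N$.
\end{proof}

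\section{A Bochner formula for the eigentensors of $\Ro$}
For each $\alpha$, choose an orthonormal basis of $V$ in which $S^\alpha=\mathrm{diag}(a_1,\dots,a_n)$, so that $\sum a_i=0$ and $\sum a_i^2=1$. Using this basis, define the weight
\begin{equation}\label{eq:theta}
\theta_\alpha=\omega_\alpha^2+\sum_{i,j,k,l}(a_i^2+a_ia_j-a_ia_k)W_{ijkl}^2 .
\end{equation}

\begin{proposition}\label{prop:bochner}
At every point of an Einstein manifold of dimension $n\geq4$,
\begin{align}
\sum_\alpha\theta_\alpha&=\frac Nn|W|^2,\label{eq:total}\\
\frac38\langle\Delta W,W\rangle&=\sum_\alpha\lambda_\alpha\theta_\alpha+\frac{(n-1)(n-4)}{4n}\,c\,|W|^2 .\label{eq:bochner}
\end{align}
\end{proposition}

\begin{proof}
Fix $i$ and $j$. The second Bianchi identity gives $\nabla_pW_{ijij}=\nabla_iW_{pjij}+\nabla_jW_{piji}$. As $W$ is divergence free, $(\Delta W)_{ijij}=B_{ij}+B_{ji}$, where $B_{ij}=\sum_p[\nabla_p,\nabla_i]W_{pjij}$. By the Ricci identity,
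$$B_{ij}=(n-1)cW_{ijij}+\sum_{p,q}R_{pijq}(W_{pjiq}+W_{pqij})-\sum_{p,q}R_{ipiq}W_{jpjq}.$$
The constant curvature part of \eqref{eq:RW} contributes $-cW_{ijij}$ to each of the two sums, so we may replace $R$ by $W$ in their difference. The first Bianchi identity $W_{pijq}=W_{pjiq}-W_{pqij}$ then turns the first sum into a difference of squares. The result is symmetric in $i$ and $j$, and therefore
\begin{equation}\label{eq:sectional}
\frac12(\Delta W)_{ijij}=(n-1)cW_{ijij}+\sum_{p,q}\left(W_{ipjq}^2-W_{ijpq}^2-W_{ipiq}W_{jpjq}\right).
\end{equation}

In the basis chosen for $S^\alpha$ we have
\begin{equation}\label{eq:diag}
\langle\To S^\alpha,S^\alpha\rangle=-\sum_{i,j}a_ia_jT_{ijij},\qquad \omega_\alpha S^\alpha_{pq}=-\sum_ia_iW_{ipiq}.
\end{equation}
Multiply \eqref{eq:sectional} by $-a_ia_j$ and sum over $i,j$. By \eqref{eq:diag} the last term becomes $\omega_\alpha^2$, and the two squares become $\sum(a_ia_j-a_ia_k)W_{ijkl}^2$. Also $\sum a_i^2W_{ijkl}^2=\langle(S^\alpha)^2,H\rangle$, where the tensor $H_{pq}=\sum_{j,k,l}W_{pjkl}W_{qjkl}$ does not depend on $\alpha$ and has trace $|W|^2$. Hence
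\begin{equation}\label{eq:one}
\frac12\langle(\Delta\Wo)S^\alpha,S^\alpha\rangle=(n-1)c\,\omega_\alpha+\theta_\alpha-\langle(S^\alpha)^2,H\rangle .
\end{equation}

Now apply Lemma \ref{lem:traces} with $T=\Delta W$. Summing \eqref{eq:one} over $\alpha$ gives $0=\sum\theta_\alpha-\frac Nn|W|^2$, which is \eqref{eq:total}. Summing it with the coefficients $\lambda_\alpha=c+\omega_\alpha$ gives
$$\frac38\langle\Delta W,W\rangle=\frac34(n-1)c|W|^2+\sum_\alpha\lambda_\alpha\theta_\alpha-\frac Nn\,c|W|^2,$$
which is \eqref{eq:bochner}.
\end{proof}

\section{Proof of the main results}
Only one estimate is needed.

\begin{lemma}\label{lem:bound}
For every $\alpha$ we have $\omega_\alpha^2\leq\theta_\alpha\leq\frac34|W|^2$.
\end{lemma}

\begin{proof}
For a quadruple $(i,j,k,l)$ put $x=a_i+a_j$, $y=a_k+a_l$ and $Q=x^2-xy+y^2\geq0$. By the symmetries of $W_{ijkl}^2$, \eqref{eq:theta} can be written as
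$$\theta_\alpha=\omega_\alpha^2+\frac14\sum_{i\neq j,\ k\neq l}Q\,W_{ijkl}^2 .$$
This proves the lower bound. Write $|W|^2=\sigma_2+\sigma_3+\sigma_4$ and $\theta_\alpha=\omega_\alpha^2+\tau_2+\tau_3+\tau_4$, where $\sigma_r$ and $\tau_r$ collect the terms with exactly $r$ different indices.

For four different indices, $Q\leq\frac32(x^2+y^2)\leq3(a_i^2+a_j^2+a_k^2+a_l^2)\leq3$. So $\tau_4\leq\frac34\sigma_4$.

For three, say with $k=i$, we have $Q=\frac32(a_i^2+a_j^2+a_l^2)-\frac12(a_i-a_j-a_l)^2\leq\frac32$. So $\tau_3\leq\frac38\sigma_3$.

For two, put $K_{ij}=W_{ijij}$. Then $\sigma_2=2\sum K_{ij}^2$ and $\tau_2=\sum(a_i^2+a_ia_j)K_{ij}^2$. By \eqref{eq:diag}, $\omega_\alpha a_i=-\sum_{j\neq i}a_jK_{ij}$. Squaring, applying the Cauchy--Schwarz inequality and summing over $i$, we get $\omega_\alpha^2\leq\sum(1-a_i^2)K_{ij}^2$. Since $a_ia_j\leq\frac12$ for $i\neq j$,
\begin{equation}\label{eq:two}
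\omega_\alpha^2+\tau_2\leq\sum_{i\neq j}(1+a_ia_j)K_{ij}^2\leq\frac34\sigma_2 .
\end{equation}
Adding the three estimates gives the upper bound.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Suppose that $W\not\equiv0$, and work at a point where $|W|$ is largest. There
\begin{equation}\label{eq:max}
\langle\Delta W,W\rangle=\tfrac12\Delta|W|^2-|\nabla W|^2\leq0 .
\end{equation}
With $m=[\delta]+1$, the hypothesis says that
$$\sum_{\alpha<m}(\lambda_m-\lambda_\alpha)\leq\delta\lambda_m\qquad\text{and}\qquad\frac{3\delta}{4}<\frac Nn .$$
In particular $\lambda_m\geq0$, and $Nc=\sum\lambda_\alpha\geq(N-\delta)\lambda_m\geq0$. The $\omega_\alpha$ have sum zero and are not all zero, so $\omega_N>0$. Consequently $\lambda_N=c+\omega_N>0$ and $\theta_N\geq\omega_N^2>0$. By \eqref{eq:total} and Lemma \ref{lem:bound},
\begin{align*}
\sum_\alpha\lambda_\alpha\theta_\alpha&=\lambda_m\sum_\alpha\theta_\alpha-\sum_{\alpha<m}(\lambda_m-\lambda_\alpha)\theta_\alpha+\sum_{\alpha\geq m}(\lambda_\alpha-\lambda_m)\theta_\alpha\\
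&\geq\lambda_m\left(\frac Nn-\frac{3\delta}{4}\right)|W|^2+(\lambda_N-\lambda_m)\theta_N .
\end{align*}
The numbers $\lambda_m$ and $\lambda_N-\lambda_m$ are nonnegative and not both zero, and each is multiplied by a positive number. Thus $\sum\lambda_\alpha\theta_\alpha>0$. Since $c\geq0$ and $n\geq4$, \eqref{eq:bochner} gives $\langle\Delta W,W\rangle>0$, contradicting \eqref{eq:max}. Hence $W\equiv0$, and $M$ has constant curvature $c$. This proves Theorem \ref{thm:main} and Corollary \ref{cor:DF}. \qed

\begin{remark}\label{rem:credit}
Formula \eqref{eq:sectional} is a component of the classical formula for the Laplacian of the curvature tensor; compare \cite{H,Br}. The last estimate above is the weight principle of \cite{PW,NPW}, with the term of the largest eigenvalue retained. Sorting components by the number of different indices is a device used in \cite{DF,FL,LP}. In the notation of \cite{LP},
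$$16\theta_\alpha=16\omega_\alpha^2+|S^\alpha\cdot W|^2+3\,|[\mathrm{ad}_{S^\alpha},W]|^2,$$
which for $n=4$ is exactly the weight used there. Accordingly, \eqref{eq:bochner} is a linear combination of the formula of \cite{DF,FLD} and the commutator formula of \cite{FL,LP}. Likewise, the upper bound in Lemma \ref{lem:bound} is a weak form of the sharp joint estimate of \cite{LP}. The point here is that this combination can be read off from \eqref{eq:sectional} without proving either formula, and that the weak bound suffices.
\end{remark}

\subsection{Proof of Corollary \ref{cor:four}}\label{sec:low}
Only the case $\delta=4$, $n=4,5$ remains. The proof above applies whenever $\delta\max\theta_\alpha<\frac Nn|W|^2$, and $\frac Nn$ equals $\frac94$ for $n=4$ and $\frac{14}{5}$ for $n=5$. So it is enough to show that $\theta_\alpha\leq\frac12|W|^2$ for $n=4$ and $\theta_\alpha\leq\frac{13}{20}|W|^2$ for $n=5$. We keep the notation of Lemma \ref{lem:bound}, where we saw that $\tau_3\leq\frac38\sigma_3$.

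As in \cite{FL}, we use the following fact: if three numbers add up to zero, then the square of each is at most $\frac23$ of the sum of the three squares. For four different indices this applies to $W_{ijkl}$, $W_{iklj}$, $W_{iljk}$. The three corresponding values of $Q$ add up to $3(a_i^2+a_j^2+a_k^2+a_l^2)\leq3$. Hence $\tau_4\leq\frac12\sigma_4$.

Let $n=5$. For $i\neq j$, the Cauchy--Schwarz inequality applied to $a_i+a_j=a_i+a_j-\frac25\sum_p a_p$ gives $4a_ia_j\leq(a_i+a_j)^2\leq\frac65$. The first inequality in \eqref{eq:two} now yields $\omega_\alpha^2+\tau_2\leq\frac{13}{20}\sigma_2$, as required.

Let $n=4$. The rows of $(K_{ij})$ add up to zero, so $K_{12}=K_{34}$, $K_{13}=K_{24}$ and $K_{14}=K_{23}$. The numbers $t_j=(a_1+a_j)^2$, $j=2,3,4$, have sum $1$, and
\begin{align*}
\omega_\alpha&=-\frac12\sum_{i,j}(a_i+a_j)^2K_{ij}=-2\sum_{j=2}^4t_jK_{1j},\\
\tau_2&=\frac12\sum_{i,j}(a_i+a_j)^2K_{ij}^2=2\sum_{j=2}^4t_jK_{1j}^2 .
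\end{align*}
Since $K_{12}+K_{13}+K_{14}=0$, we conclude that $\omega_\alpha^2+\tau_2\leq6\max_jK_{1j}^2\leq4\sum_jK_{1j}^2=\frac12\sigma_2$. \qed

\end{document}
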